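\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathbb S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large free boundary hemispheres are isoperimetric]{A direct proof that large free boundary CMC hemispheres are isoperimetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almaraz and de Lima showed that an asymptotically half-Schwarzschild $3$-manifold of positive mass is foliated near infinity by strictly stable free boundary hemispheres of constant mean curvature. The foliation is centered at the Hamiltonian center of mass, and its leaves are the only relative isoperimetric surfaces of large volume. We give a simpler proof under the same hypotheses. Each leaf is compared directly with an arbitrary competitor, using an explicit map to the flat half-space, an explicit vector field and the Euclidean isoperimetric inequality. The result is a quantitative inequality from which existence, uniqueness and strict stability follow together. No compactness or regularity theory for minimizers is used.
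\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mass and the center of mass of an asymptotically flat $3$-manifold are defined by flux integrals, but they can also be read off from its large isoperimetric regions. Suppose that the metric is asymptotic to a Schwarzschild metric of positive mass. Huisken and Yau \cite{HY} and Ye \cite{Ye} foliated the end by stable spheres of constant mean curvature (CMC), and Huang \cite{Hu} identified the center of the foliation with the Hamiltonian center of mass. Eichmair and Metzger \cite{EM1,EM2}, building on work of Bray \cite{Br}, proved that the leaves are the only isoperimetric surfaces of large volume. The main result of Almaraz and de Lima \cite[Theorems 2.27 and 2.28]{AL} carries this picture over to manifolds with a non-compact boundary, with free boundary hemispheres in place of spheres. The purpose of this note is to prove that result (Theorem \ref{main} below) in a simpler way.

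Outside the rotationally symmetric case, the proofs of the isoperimetric property known to us start from a minimizer and show that it is a leaf. In \cite{AL}, which follows \cite{EM1}, this takes an effective version of Bray's comparison theorem, a splitting theorem for minimizing sequences, regularity theory up to the boundary, a blow-down argument, and a local uniqueness theorem based on eigenvalue estimates for the Jacobi operator. Later work in the boundaryless case \cite{CESY,Yu1,Yu2} allows more general asymptotics and also relies on the existence and regularity of minimizers. The most recent proof \cite{Yu2}, for example, combines the strong quantitative isoperimetric inequality of \cite{FJ} with Allard's theorem and a local uniqueness argument.

We start from the leaf instead, and none of these tools is needed. We map the manifold to the flat half-space so that the leaf goes to a round hemisphere, a compact core collapses to a point, and no area increases. Because the mass is positive, the Jacobian of the map increases outwards. Hence any competitor of the same volume has a larger Euclidean image, and so a larger Euclidean perimeter. The obstacle is that the map also shrinks the area of the leaf slightly. We recover this loss exactly as the flux of a vector field. The CMC condition makes the divergence of the field constant along the leaf, and for a leaf of radius $\rho$ the remaining error is smaller than the gain in volume by a factor of order $1/\rho$. This proves a quantitative inequality (Theorem \ref{ineq}), which also implies strict stability.

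Several of the ingredients have earlier sources. Comparing with a model through a map that does not increase area and has controlled volume distortion is the idea of Bray \cite{Br} and Bray--Morgan \cite{BM}. The vector field is a variant of a calibration. Fields with a quadratic cutoff in the distance to an interface are used in \cite{FHLS}, and a calibration approach to the Euclidean quantitative isoperimetric inequality appears in \cite{HL}. What we add is a combination of the two ideas that is exact on the leaf although the metric has no symmetry. The leaves themselves are constructed by Ye's method \cite{Ye}, as in \cite{Hu,AL} and in the short Lyapunov--Schmidt proof of Eichmair and Koerber \cite{EK}. The integration by parts that locates their centers is that of \cite[Appendix F]{EM2} and \cite{AL,EK}. We give both steps in full and use no lemma from these papers. The other results of \cite{AL}, on isoperimetric deficits and on foliations involving the Gauss--Kronecker curvature, are not treated here.

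Section \ref{sec:stat} contains the definitions and statements. The leaves are constructed in Section \ref{sec:leaves}, the inequality is proved in Section \ref{sec:comp}, and the theorem of Almaraz and de Lima is deduced in Section \ref{sec:end}. Appendix \ref{app:lin} contains a linear computation, and Appendix \ref{app:var} lists the textbook facts that we use.

\section{Background and statements of the results}\label{sec:stat}

We begin with the model case. In terms of the area radius $s$, the Schwarzschild metric of mass $m>0$ is
\[
(1-2m/s)^{-1}ds^2+s^2g_{S^2}.
\]
Regard $s$ as the Euclidean radius. The resulting map to $\R^3$ does not increase areas, it preserves the areas of centered spheres, and its Jacobian $(1-2m/s)^{1/2}$ increases with $s$. Moving volume from the inside of a centered sphere to the outside therefore increases the Euclidean volume, and hence the area. This is the form of Bray's argument that we shall perturb.

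Let $\R^3_+=\{x_3\geq0\}$, with flat metric $\delta$, and write $r=|x|$ and $\omega=x/r$. We identify $\R^2$ with $\partial\R^3_+$, and the index $\alpha$ takes the values $1,2$. The closed unit upper hemisphere is denoted by $\HS$, and $\mu=-\partial_3$ is its outward conormal. A dot denotes the Euclidean inner product.

\begin{definition}\label{ahs}
A smooth Riemannian $3$-manifold $(M,g)$ with boundary $\Sigma$ is \emph{asymptotically half-Schwarzschild} (ahS) if the complement of a compact set is diffeomorphic to $\{x\in\R^3_+:r>1\}$ and, in this chart,
\[
g=\Big(1+\frac{2m}{r}\Big)\delta+p,\qquad \sum_{i=0}^3r^i|\partial^ip|=O(r^{-2}).
\]
\end{definition}

The mass of such a manifold, in the sense of \cite{ABL}, is $\mathfrak m=m/2$. We assume throughout that $m>0$. For a function $f$ and a symmetric $2$-tensor $e$, put
\[
\mathbb U(f,e)=f(\dv e-d\tr e)-e(\nabla f,\cdot)+(\tr e)\,df,
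\]
where all operations are Euclidean. With $e=g-\delta$ and Euclidean measures, let
\begin{equation}\label{flux}
\mathcal C^+_\alpha(\rho)=\frac1{16\pi\mathfrak m}\left(\int_{\rho\HS}\mathbb U(x_\alpha,e)(\omega)-\int_{\rho\partial\HS}x_\alpha\,e(\omega,\mu)\right).
\end{equation}
The \emph{Hamiltonian center of mass} \cite{LGM} is $\mathcal C^+=\lim_{\rho\to\infty}\mathcal C^+(\rho)\in\R^2$. The Regge--Teitelboim conditions assumed in \cite{AL} serve to make this limit exist, and we need nothing else from them.

A compact surface $S$ is \emph{free boundary} if it meets $\Sigma$ orthogonally along $\partial S$. The \emph{geometric center} of a foliation by such hemispheres is the limit of the first two coordinates of their Euclidean barycenters. For a Borel set $\Omega\subset M$, we denote by $P(\Omega)$ its perimeter in $M\setminus\Sigma$. A \emph{relative isoperimetric region} minimizes $P$ among Borel sets of the same finite volume. Sets that differ by a null set are identified. Strict stability is recalled in Appendix \ref{app:var}.

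\begin{theorem}\label{leaves}
Let $(M,g)$ be ahS with $m>0$. A neighborhood of infinity is foliated by smooth free boundary CMC hemispheres
\[
S_\rho=\big\{a_\rho+\big(\rho+\rho^{-1}v_\rho(\omega)\big)\omega:\omega\in\HS\big\},\qquad\rho\geq\rho_0,
\]
where $a_\rho\in\R^2$, $\|v_\rho\|_{C^2(\HS)}=O(1)$, and
\[
a_\rho=\mathcal C^+(\rho)+O(\rho^{-1})=O(1).
\]
\end{theorem}

Let $\Omega_\rho$ be the compact region enclosed by $S_\rho$ and $\Sigma$. The central result of this note is the following inequality.

\begin{theorem}\label{ineq}
For all large $\rho$, every Borel set $\Omega\subset M$ with $\vol(\Omega)=\vol(\Omega_\rho)$ satisfies
\begin{equation}\label{quant}
P(\Omega)\geq P(\Omega_\rho)+\frac{m}{600\rho^5}\,\vol(\Omega\triangle\Omega_\rho)^2.
\end{equation}
\end{theorem}

These two theorems imply the result of Almaraz and de Lima.

\begin{theorem}[{\cite[Theorems 2.27 and 2.28]{AL}}]\label{main}
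Let $(M,g)$ be ahS with $\mathfrak m>0$.
\begin{enumerate}
\item A neighborhood of infinity is foliated by strictly stable free boundary CMC hemispheres. If $\mathcal C^+$ exists, in particular under the Regge--Teitelboim conditions, then it is the geometric center of the foliation.
\item For every sufficiently large $V$ there is exactly one relative isoperimetric region of volume $V$. It is bounded, and its relative boundary is a leaf of the foliation. This boundary is smooth, connected, and at a uniformly bounded distance from a centered coordinate hemisphere. The regions exhaust $M$ as $V\to\infty$.
\end{enumerate}
\end{theorem}

\section{The leaves and their centers: the proof of Theorem \ref{leaves}}\label{sec:leaves}

Consider the Banach spaces
\begin{gather*}
\mathcal X=\R^2\times\Big\{v\in C^{2,1/2}(\HS):\int_\HS v\,\omega_1=\int_\HS v\,\omega_2=0\Big\},\\
\mathcal Y=C^{0,1/2}(\HS)\times C^{1,1/2}(\partial\HS).
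\end{gather*}
For $(a,v)\in\mathcal X$ and large $\rho$, let $H$ and $\nu$ be the mean curvature and the outward unit normal of the surface $\{a+(\rho+\rho^{-1}v)\omega\}$. Let $\eta$ be the outward unit normal of $\Sigma$, and let $h(\rho)$ be the mean curvature of $\rho\HS$ in the metric $(1+2m/r)\delta$. The zeros of the smooth map
\[
\mathcal F_\rho(a,v)=\big(\rho^3(H-h(\rho)),\,-\rho^2g(\nu,\eta)\big)\in\mathcal Y
\]
are free boundary CMC hemispheres. We need the linearization of these equations at the flat metric, which is computed in Appendix \ref{app:lin}. For $(f_1,f_2)\in\mathcal Y$ put
\[
\Pi_\alpha(f_1,f_2)=\int_\HS f_1\,\omega_\alpha+\int_{\partial\HS}f_2\,\omega_\alpha.
\]

\begin{proposition}\label{linear}
For the surface $\{(1+v)\omega\}$ in the metric $\delta+q$, the linearization of $(H,-g(\nu,\eta))$ at $(v,q)=(0,0)$ is
\[
\big(-(\Delta_\HS+2)v,\ \partial_\mu v\big)+\ell(q),
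\]
where $\ell(q)$ is linear in the $1$-jet of $q$ along $\HS$. Moreover, $\ell(\varphi\delta)=(\partial_r\varphi-\varphi,0)$ for any function $\varphi$, and
\begin{equation}\label{parts}
-2\,\Pi_\alpha\ell(q)=\int_\HS\mathbb U(x_\alpha,q)(\omega)-\int_{\partial\HS}\omega_\alpha\,q(\omega,\mu).
\end{equation}
\end{proposition}

Set $p_\rho(y)=\rho^2p(\rho y)$. On the half-shell $\{1/4\leq|y|\leq4\}$, the tensor $p_\rho$ is bounded in $C^3$ and $\rho\,\partial_\rho p_\rho$ is bounded in $C^2$. Define
\[
L(a,v)=\big(-(\Delta_\HS+2)v+6m\,a\cdot\omega,\ \partial_\mu v\big).
\]

\begin{proposition}\label{expand}
Uniformly on bounded subsets of $\mathcal X$,
\[
\mathcal F_\rho=L+\ell(p_\rho)+\mathcal R_\rho,\qquad
\|\mathcal R_\rho\|+\|d\mathcal R_\rho\|+\|\partial_\rho\mathcal F_\rho\|=O(\rho^{-1}).
\]
\end{proposition}

\begin{proof}
Put $\epsilon=1/\rho$ and $y=\epsilon(x-a)$. The surface becomes $\{(1+\epsilon^2v)\omega\}$, and the metric $\epsilon^2g$ becomes $(1+2m\epsilon/|y|)\delta+\epsilon^2q$, where
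\[
q(y)=\frac{2m}{\epsilon}\Big(\frac1{|y+\epsilon a|}-\frac1{|y|}\Big)\delta+p_\rho(y+\epsilon a).
\]
Let $q_0=-2m|y|^{-3}(a\cdot y)\delta+p_\rho$. On $\{1/2\leq|y|\leq2\}$ we have $q=O(1)$ in $C^3$. In $C^2$, both $q-q_0$ and its derivative in $a$ are $O(\epsilon)$, and $\rho\,\partial_\rho q=O(1)$.

Let $\xi(\omega)$ consist of the $2$-jet of $v$ at $\omega$ and the $1$-jet of $q$ at $(1+\epsilon^2v)\omega$. Define $\xi_0(\omega)$ in the same way from $v$ and $q_0$, with both jets taken at $\omega$. By the preceding bounds, $\xi-\xi_0$ and its derivative in $(a,v)$ are $O(\epsilon)$ in $C^1(\HS)$, and $\rho\,\partial_\rho\xi=O(1)$ in $C^1(\HS)$. For the entries given by the undifferentiated $q$, these bounds hold in $C^2(\HS)$.

Now $\rho(H-h(\rho))$ and $g(\nu,\eta)$ are smooth functions of the finite-dimensional variable $(\omega,\epsilon,\epsilon^2\xi)$, and they vanish when $\xi=0$. The second involves only $v$, $\nabla v$ and the undifferentiated $q$. Taylor's formula gives
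\[
\mathcal F_\rho=\mathsf l(\omega)\,\xi+\epsilon\,\mathsf r(\omega,\epsilon,\xi),
\]
where $\mathsf r$ is smooth and $\mathsf l$ is the linearization in Proposition \ref{linear}. Taking $\varphi=-2m|y|^{-3}a\cdot y$ there, we find $\mathsf l\,\xi_0=L(a,v)+\ell(p_\rho)$. The estimates follow from those for $\xi$.
\end{proof}

The Neumann kernel of $\Delta_\HS+2$ is spanned by $\omega_1$ and $\omega_2$, as one sees by reflection. By Schauder theory and the Fredholm alternative \cite[Section 6.7]{GT}, the map $v\mapsto L(0,v)$ is therefore an isomorphism onto $\ker\Pi_1\cap\ker\Pi_2$. Since $\int_\HS\omega_\alpha^2=2\pi/3$, we also have
\begin{equation}\label{coker}
\Pi_\alpha L(a,v)=4\pi m\,a_\alpha.
\end{equation}
Hence $L:\mathcal X\to\mathcal Y$ is an isomorphism. For large $\rho$, the map $-L^{-1}(\ell(p_\rho)+\mathcal R_\rho)$ is a contraction of a fixed ball in $\mathcal X$, and its fixed point $(a_\rho,v_\rho)$ is a zero of $\mathcal F_\rho$. By elliptic regularity and the implicit function theorem, the solution is smooth and depends smoothly on $\rho$. Differentiating the equation gives
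\[
\|\partial_\rho(a_\rho,v_\rho)\|=O(\rho^{-1}).
\]

It follows that the map $\rho\omega\mapsto a_\rho+(\rho+\rho^{-1}v_\rho)\omega$ differs from the identity by a bounded map whose differential is $O(\rho^{-1})$ and whose third component vanishes on $\R^2$. Cut this difference off inside a large half-ball. The result is a diffeomorphism of $\R^3_+$, since it differs from the identity by a map with small Lipschitz constant. Thus the $S_\rho$ foliate a neighborhood of infinity.

Finally, apply $\Pi_\alpha$ to $\mathcal F_\rho(a_\rho,v_\rho)=0$. The part $(2m/r)\delta$ of $e$ contributes nothing to \eqref{flux}, because the corresponding integrands are odd in $x_\alpha$. After scaling, \eqref{parts} therefore reads $\Pi_\alpha\ell(p_\rho)=-4\pi m\,\mathcal C^+_\alpha(\rho)$. Together with \eqref{coker}, this gives $a_\rho=\mathcal C^+(\rho)+O(\rho^{-1})$ and proves Theorem \ref{leaves}.

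\section{Comparison with the flat half-space: the proof of Theorem \ref{ineq}}\label{sec:comp}

We shall first choose a large radius $R$, and then take $\rho$ large in terms of $R$. Constants denoted by $C$ or implied by $O(\cdot)$ depend on neither, while $C_R$ may depend on $R$. We write
\[
t=r/\rho-1,\qquad \sigma=\sqrt{\det(g_{ij})},
\]
and call $\{|t|\leq1/2\}$ the \emph{shell}. The first step is to straighten the leaf.

\begin{proposition}\label{chart}
For each large $\rho$ there is a chart at infinity $\{r\geq r_1\}$ in which $S_\rho=\{r=\rho\}$, the function $\sigma$ is constant on $S_\rho$, and
\begin{equation}\label{decay}
g=\Big(1+\frac{2m}r\Big)\delta+p,\qquad |p|+r|\partial p|+r^2|\partial_r^2p|\leq Cr^{-2}.
\end{equation}
The radius $r_1$ is independent of $\rho$, and the complement of the chart lies in a fixed compact set.
\end{proposition}

\begin{proof}
Fix a cutoff function $\chi$ supported in $(-1/2,1/2)$ and equal to $1$ near $0$. Compose the original chart with
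\[
\Psi(r\omega)=a_\rho+\Big(r+\rho^{-1}\chi(t)\big(v_\rho(\omega)+t\,w(\omega)\big)\Big)\omega.
\]
Whatever the function $w$ is, $\Psi$ maps $\rho\HS$ onto $S_\rho$. On $\rho\HS$ the new volume density is
\[
(\sigma\circ\Psi)\,(1+\rho^{-2}v_\rho)^2(1+\rho^{-2}w).
\]
The first factor does not depend on $w$, and it equals $(1+2m/\rho)^{3/2}+O(\rho^{-2})$ in $C^2(\HS)$. So we can make the product equal to $(1+2m/\rho)^{3/2}$ with a smooth $w$ that is bounded in $C^2(\HS)$.

The map $\Psi(x)-x-a_\rho$ is then supported in the shell and is $O(\rho^{-1})$. Each differentiation gains a factor $\rho^{-1}$, as long as at most two of the derivatives are angular. Hence $\Psi$ is a diffeomorphism onto its image. Since $a_\rho$ is bounded, the pulled back metric satisfies \eqref{decay}.
\end{proof}

We work in this chart from now on. On a plane with Euclidean unit normal $n$, regarded as a covector, the ratio of $g$-area to Euclidean area is
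\[
F(x,n)=\sigma(x)\,|n|_g=1+\frac{2m}r+F_1(x,n).
\]
The term $F_1$ vanishes when $p=0$. By \eqref{decay} it is $O(r^{-2})$, and the same bound holds after applying up to two of the operators $\nabla_n$ and $r\partial_r$, or after applying $r\partial_x\nabla_n$. Here $\nabla_n$ is the gradient on the unit sphere.

We now define the comparison map. Put
\[
\Lambda=R^2+2mR,\qquad s(r)=\sqrt{r^2+2mr-\Lambda},\qquad \Phi(r\omega)=s(r)\,\omega.
\]
Then $\Phi$ is a diffeomorphism of $\{r>R\}$ onto $\R^3_+\setminus\{0\}$. We call the rest of $M$ the \emph{core}. In coordinates, $\Phi$ multiplies the areas of planes orthogonal to $\omega$, and of planes containing $\omega$, by
\[
b(r):=\frac{s^2}{r^2}=1+\frac{2m}r-\frac\Lambda{r^2}\qquad\text{and}\qquad\frac{ss'}r=1+\frac mr,
\]
respectively. On a plane with unit normal $n$ the factor is thus
\[
\overline F(x,n)=\Big(b^2(n\cdot\omega)^2+(1+m/r)^2\big(1-(n\cdot\omega)^2\big)\Big)^{1/2}.
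\]
Let $J=\sigma^{-1}\det d\Phi$ be the Jacobian of $\Phi$ from $g$ to $\delta$, and let $\zeta=\min\{|t|,1/2\}$. On the core we set $J=0$ and $\zeta=1/2$. By Proposition \ref{chart}, $J$ has a constant value $J_0$ on $S_\rho$.

\begin{proposition}\label{map}
If $R$ is large and $\rho$ is large in terms of $R$, then:
\begin{enumerate}
\item $\overline F\leq F$ on $\{r>R\}$;
\item $\overline F\leq b$ on the shell, with equality when $n=\omega$;
\item $0\leq J\leq1$, the function $J-J_0$ is negative inside $S_\rho$ and positive outside, and $|J-J_0|\geq m\zeta/(9\rho)$ on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\overline F\leq\max\{b,1+m/r\}$. Hence
\[
F-\overline F\geq\min\{\Lambda r^{-2},mr^{-1}\}-Cr^{-2},
\]
which gives (1). On the shell $b\geq1+m/r$ once $\rho\geq2\Lambda/m$, which gives (2).

For (3), use $\det d\Phi=bs'$ to write
\[
J=\Big(1-\frac{\Lambda}{r^2+2mr}\Big)^{1/2}j,\qquad j=\frac{(1+2m/r)^{1/2}(1+m/r)}{\sigma}.
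\]
By \eqref{decay}, $j=1-m/r+O(r^{-2})$ and $\partial_rj=m/r^2+O(r^{-3})$. So $0<j<1$ and $\partial_rj\geq m/(2r^2)$ for $r\geq R$. The first factor in $J$ increases from $0$ to $1$, and it is at least $1/2$ on the shell. Thus $J$ increases from $0$ along every ray, and $\partial_rJ\geq m/(9\rho^2)$ on the shell. Integrating along rays from $S_\rho$ gives (3).
\end{proof}

The inequality $\overline F\leq F$ need not be an equality on the leaf. The next proposition repairs this by adding a divergence term. It is the only place where the equations satisfied by $S_\rho$ are used.

\begin{proposition}\label{field}
If $R$ is large and $\rho$ is large in terms of $R$, there is a $C^1$ vector field $Y$, supported in the shell, such that:
\begin{enumerate}
\item $F(x,n)\geq\overline F(x,n)+Y(x)\cdot n$ for $r>R$ and all unit $n$, with equality when $x\in S_\rho$ and $n=\omega$;
\item $Y$ is tangent to $\Sigma$;
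\item the function $k=\sigma^{-1}\dv_\delta Y$ satisfies $|k-k_0|\leq C_R\,\rho^{-3}\zeta$ on $M$, for some constant $k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
G(x,n)=F(x,n)-b(r)=\Lambda r^{-2}+F_1(x,n),\qquad T(\omega)=\nabla_nF_1(\rho\omega,n)\big|_{n=\omega}.
\]
Then $T$ is orthogonal to $\omega$, and $\|T\|_{C^1(\HS)}\leq C\rho^{-2}$. With $\phi(t)=\big(\max\{1-4t^2,0\}\big)^2$, define
\[
Y(x)=\phi(t)\big(G(x,\omega)\,\omega+T(\omega)\big).
\]

(1) Outside the shell this is Proposition \ref{map}(1). On the shell we claim that
\begin{equation}\label{key}
Y(x)\cdot n\leq G(x,n).
\end{equation}
Equality clearly holds when $t=0$ and $n=\omega$, so (1) follows from \eqref{key} and Proposition \ref{map}(2).

To prove \eqref{key}, fix $\omega$ and put $\theta=|n-\omega|\leq2$. The function
\[
(t,n)\longmapsto F_1(x,n)-F_1(x,\omega)-\phi(t)\,T\cdot n,\qquad x=(1+t)\rho\omega,
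\]
vanishes to first order at $(0,\omega)$, and its second derivatives are $O(\rho^{-2})$. By Taylor's theorem,
\[
G(x,n)-Y\cdot n\geq G(x,\omega)\,(1-\phi\,\omega\cdot n)-C\rho^{-2}(t^2+\theta^2).
\]
Since $1-\phi\geq4t^2$ and $\theta^2\leq4$, we have
\[
1-\phi\,\omega\cdot n=(1-\phi)+\tfrac12\phi\,\theta^2\geq\tfrac18(t^2+\theta^2).
\]
Also $G(x,\omega)\geq\Lambda/(5\rho^2)$ on the shell if $R$ is large. As $C$ does not depend on $R$, we obtain \eqref{key} by choosing $R$ so that $\Lambda\geq40C$.

(2) Consider the field $Z=\sigma^{-1}(b\,\omega+Y)$ on the shell. By \eqref{key}, $Z\cdot n\leq|n|_g$ for every covector $n$, with equality on $S_\rho$ for $n=dr$. This means that
\begin{equation}\label{calib}
|Z|_g\leq1\ \text{ on the shell},\qquad Z=\nu\ \text{ on }S_\rho.
\end{equation}
Since $S_\rho$ is free boundary, $Z$ is tangent to $\Sigma$ along $\partial S_\rho$. So is $\omega$, and hence $T_3=0$ on $\partial\HS$. Therefore $Y_3=0$ on all of $\{x_3=0\}$.

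(3) By \eqref{calib}, $|Z|_g$ attains its maximum along $S_\rho$, so $g(\nabla_\nu Z,\nu)=0$ there. Thus, on $S_\rho$,
\[
\sigma^{-1}\dv_\delta(b\,\omega)+k=\dv_gZ=\dv_{S_\rho}\nu=H.
\]
The functions $\sigma$, $\dv_\delta(b\,\omega)$ and $H$ are constant on $S_\rho$. So $k$ has a constant value $k_0$ there. On the other hand,
\[
\sigma k=r^{-2}\,\partial_r\big(r^2\phi\,G(x,\omega)\big)+r^{-1}\phi\,\dv_\HS T.
\]
This shows that $k$ is Lipschitz along rays, with $|\partial_rk|\leq C_R\rho^{-4}$. Integrating from $S_\rho$ gives (3) on the closed shell. Outside the shell, $k$ and $\zeta$ keep their boundary values $0$ and $1/2$, so (3) holds everywhere.
\end{proof}

We can now prove Theorem \ref{ineq}. Fix $R$ as above. Let $\Omega$ have finite perimeter and the same volume as $\Omega_\rho$, which is at most $3\rho^3$ for large $\rho$. Put
\[
u=\mathbf 1_\Omega-\mathbf 1_{\Omega_\rho},\qquad \mathcal W=\int_M|u|\,\zeta\,dv_g.
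\]
Then $\int_Mu\,dv_g=0$, with $u\leq0$ inside $S_\rho$ and $u\geq0$ outside.

Let $E$ and $E_0$ be the images under $\Phi$ of the parts of $\Omega$ and $\Omega_\rho$ in $\{r>R\}$, so that $E_0$ is a round half-ball. By Proposition \ref{map}(3), their Euclidean volumes satisfy $|E|\leq3\rho^3$ and
\begin{equation}\label{gain}
|E|-|E_0|=\int_MuJ\,dv_g=\int_Mu\,(J-J_0)\,dv_g\geq\frac m{9\rho}\,\mathcal W.
\end{equation}

Let $\psi(V)=(18\pi)^{1/3}V^{2/3}$ be the isoperimetric profile of $\R^3_+$. Integrate Proposition \ref{field}(1) over the reduced boundary of $\Omega$ in $\{r>R,\ x_3>0\}$, and use the divergence theorem and the isoperimetric inequality (Appendix \ref{app:var}). There is no boundary term on $\Sigma$, by Proposition \ref{field}(2). We get
\[
P(\Omega)\geq\psi(|E|)+\int_\Omega k\,dv_g,\qquad
P(\Omega_\rho)=\psi(|E_0|)+\int_{\Omega_\rho}k\,dv_g.
\]
Now subtract. Since $\psi'\geq1/\rho$ on $(0,3\rho^3]$, \eqref{gain} and Proposition \ref{field}(3) give
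\begin{align*}
P(\Omega)-P(\Omega_\rho)&\geq\frac{|E|-|E_0|}{\rho}+\int_Mu\,(k-k_0)\,dv_g\\
&\geq\Big(\frac m{9\rho^2}-\frac{C_R}{\rho^3}\Big)\mathcal W\geq\frac m{10\rho^2}\,\mathcal W
\end{align*}
for large $\rho$.

It remains to bound $\mathcal W$ from below. For large $\rho$ we have $\vol\{\zeta<\lambda\}\leq15\lambda\rho^3$ whenever $0\leq\lambda\leq1/2$. Let $U=\vol(\Omega\triangle\Omega_\rho)\leq6\rho^3$ and take $\lambda=U/(30\rho^3)$. Then $\zeta\geq\lambda$ on at least half of the volume of $\Omega\triangle\Omega_\rho$. So $\mathcal W\geq U^2/(60\rho^3)$, and \eqref{quant} follows.

\section{Stability and uniqueness: the proof of Theorem \ref{main}}\label{sec:end}

By Theorem \ref{leaves}, the regions $\Omega_\rho$ exhaust $M$, and their volume is a continuous, strictly increasing and unbounded function of $\rho$. Every large $V$ is therefore the volume of exactly one $\Omega_\rho$. By \eqref{quant}, this region is the only relative isoperimetric region of volume $V$. Its relative boundary $S_\rho$ lies at a uniformly bounded distance from $\rho\HS$. This proves (2).

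The Euclidean area element of $S_\rho$ is $\rho^2(1+O(\rho^{-2}))$ times that of $\HS$. The first two coordinates of its barycenter are therefore
\[
a_\rho+O(\rho^{-1})=\mathcal C^+(\rho)+O(\rho^{-1}).
\]
Hence the geometric center exists exactly when $\mathcal C^+$ does, and the two agree.

For stability, let $f$ be a smooth function on $S_\rho$ with mean zero. Let $\Omega(\tau)$ be a volume preserving variation of $\Omega_\rho$ with normal speed $f$, and let $Q$ be the second variation form, as in Appendix \ref{app:var}. Then
\begin{gather*}
P(\Omega(\tau))-P(\Omega_\rho)=\tfrac12\tau^2Q(f)+o(\tau^2),\\
\vol(\Omega(\tau)\triangle\Omega_\rho)=|\tau|\int_{S_\rho}|f|+o(\tau).
\end{gather*}
Substituting in \eqref{quant} gives
\[
Q(f)\geq\frac m{300\rho^5}\Big(\int_{S_\rho}|f|\Big)^2.
\]
Both sides are continuous on $H^1(S_\rho)$, so the inequality holds for all $f\in H^1(S_\rho)$ with mean zero. Thus $S_\rho$ is strictly stable, and the proof of Theorem \ref{main} is complete.

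\begin{remark}
The argument also applies to ends without boundary that satisfy the decay in Definition \ref{ahs}. One replaces $\HS$ by the sphere, $\R^2$ by $\R^3$ and $\psi$ by $(36\pi)^{1/3}V^{2/3}$, omits the boundary terms, and adjusts the numerical constants. The point $0$ omitted by $\Phi$ does not affect perimeters. This gives the identification of large isoperimetric surfaces with the leaves in \cite{EM1}. Since we start from a leaf, we do not recover the existence of minimizers for metrics that are only $C^0$-asymptotic to Schwarzschild, which is also proved there.
\end{remark}

\appendix

\section{The linearized equations: the proof of Proposition \ref{linear}}\label{app:lin}

The normals $\nu$ and $\eta$ are the normalized gradients of $r-v(\omega)$ and $-x_3$. To first order the inverse metric is $\delta-q$, so
\[
-g(\nu,\eta)=\partial_\mu v+q(\omega,\mu)
\]
to first order. The variation of $H$ with respect to $v$ is the Jacobi operator $-(\Delta_\HS+2)v$. Hence $\ell(q)=(\dot H,q(\omega,\mu))$, where $\dot H$ is the variation of the mean curvature of $\HS$ with respect to the metric.

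Near $\HS$, write the vector dual to $q(\omega,\cdot)$ as $X+\beta\omega$, with $X\perp\omega$ and $\beta=q(\omega,\omega)$. The unit normal of the coordinate spheres has variation $-X-\frac12\beta\omega$. From $H=\dv_g\nu$ we get
\[
2\dot H=\partial_r\tr q-2\dv X-\dv(\beta\omega).
\]
On $\HS$ we have $\dv X=\dv_\HS X$ and $\dv(X+\beta\omega)=(\dv q)(\omega)+\tr q-\beta$. Therefore
\[
2\dot H=(d\tr q-\dv q)(\omega)-\dv_\HS X-\tr q+\beta.
\]
For $q=\varphi\delta$ this gives $\dot H=\partial_r\varphi-\varphi$.

For general $q$, multiply by $\omega_\alpha$ and integrate by parts, using $X\cdot\nabla_\HS\omega_\alpha=q(\omega,\partial_\alpha)-\beta\omega_\alpha$. The terms containing $\beta$ cancel, and
\[
2\int_\HS\omega_\alpha\dot H=-\int_\HS\mathbb U(x_\alpha,q)(\omega)-\int_{\partial\HS}\omega_\alpha\,q(\omega,\mu).
\]
Adding $2\int_{\partial\HS}\omega_\alpha\,q(\omega,\mu)$ to both sides gives \eqref{parts}.

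\section{The variational background}\label{app:var}

We use three standard facts about sets of finite perimeter, for which we refer to \cite{Ma}. Here $\partial^*\Omega$ is the reduced boundary, $n$ is its Euclidean outward unit normal, and surface integrals are Euclidean.

\begin{enumerate}
\item In an open subset $O$ of a chart, the $g$-perimeter of $\Omega$ is $\int_{O\cap\partial^*\Omega}F(x,n)$. If $\Phi$ is a diffeomorphism defined on $O$, the Euclidean perimeter of $\Phi(\Omega\cap O)$ in $\Phi(O)$ is $\int_{O\cap\partial^*\Omega}|(\operatorname{cof}d\Phi)\,n|$. For the map of Section \ref{sec:comp} the integrand is $\overline F$.

\item If $Y$ is a compactly supported $C^1$ field on $\R^3_+$ with $Y_3=0$ on $\{x_3=0\}$, then
\[
\int_\Omega\dv_\delta Y\,dx=\int_{\partial^*\Omega\cap\{x_3>0\}}Y\cdot n.
\]
This is the Gauss--Green formula, applied after cutting $Y$ off near $\{x_3=0\}$. The cutoff error tends to zero because $Y_3=O(x_3)$.

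\item A set $E\subset\R^3_+$ of finite volume has perimeter at least $(18\pi)^{1/3}|E|^{2/3}$ in $\{x_3>0\}$, with equality for half-balls centered on $\R^2$. This is the Euclidean isoperimetric inequality for the union of $E$ and its mirror image.
\end{enumerate}

Finally, let $S$ be a free boundary CMC surface bounding a compact region, and let $f$ be a smooth function on $S$ with mean zero. Extend $f\nu$ and $\nu$ to compactly supported fields tangent to $\Sigma$. Flow along the first for time $\tau$, and restore the volume by flowing along the second for a time $O(\tau^2)$. This gives a volume preserving variation with normal speed $f$. The first derivative of area vanishes at $\tau=0$, and the second is \cite{RS}
\[
Q(f)=\int_S\Big(|\nabla f|^2-\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)f^2\Big)-\int_{\partial S}g(\nabla_\nu\eta,\nu)\,f^2,
\]
where $A$ is the second fundamental form of $S$ and the integrals are taken with respect to $g$. The surface is \emph{strictly stable} if $Q(f)>0$ for every nonzero $f\in H^1(S)$ with mean zero.

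\end{document}
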